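\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\TV}{{\rm TV}}
\newcommand{\FM}{{\rm FM}}

\begin{document}

\title[Order and scale of fractional smoothness]{The order and the scale of fractional
smoothness of vector polynomial images of log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study the joint distribution of $k\ge2$ polynomials of degree $d\ge 2$ with respect to a
log-concave measure. If $k=2$ or $d=2$, we prove dimension-free estimates for its density in the
Nikol'skii--Besov class of order $1/(k(d-1))$, and we bound the total variation distance by the
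Fortet--Mourier distance to the power $1/(k(d-1)+1)$. Both exponents improve the known ones and are
optimal. For other $k$ and $d$ the same order holds for every mapping on $\R^n$ outside an explicit,
possibly empty, family. For all $k$ and $d$ we find the best constant in the estimate of the
previously known order, up to a factor depending only on $k$ and $d$.
\end{abstract}

\section*{Introduction}

Let $\mu$ be a log-concave measure on a space of finite or infinite dimension, and let
$f=(f_1,\ldots,f_k)$ be a mapping whose components are polynomials of degree at most $d\ge2$.
The measures $\nu=\mu\circ f^{-1}$ include joint laws of multiple Wiener integrals and of polynomial
statistics on convex bodies. Their densities may be unbounded, so smoothness is measured by the
total variation distance between $\nu$ and its shift $\nu_h$. Throughout we write
$$
D=k(d-1).
$$

For $k=1$, Kosov \cite{Kos} proved that
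$\|\nu_h-\nu\|_{\TV}\le C(d)(|h|/\sigma_f)^{1/d}$, where $\sigma_f^2$ is the variance of $f$.
He deduced a bound for the total variation distance by the Fortet--Mourier distance to the power
$1/(d+1)$, and later showed that $C(d)$ can be taken linear in $d$ (see \cite{Kos25}).
For $k\ge2$ the Gaussian case was studied in \cite{NNP,BKZ}. The strongest result known to us,
also for Gaussian measures, is due to Kosov and Zhukova \cite{KZ}:
\begin{equation}\label{old}
\|\nu_h-\nu\|_{\TV}\le C|h|^{1/(D+1)},\qquad
\|\nu-\nu'\|_{\TV}\le C\|\nu-\nu'\|_{\FM}^{1/(D+2)}.
\end{equation}
Their constant comes from a compactness argument. It depends on $k$, $d$, two-sided bounds for the
variances of the $f_j$, and a lower bound for the determinant of the covariance matrix of the
monomials of degree at most $d^{k-1}$ in the normalized $f_j$. They also prove that
$\nu(A)\le C\lambda(A)^{1/(D+1)}$, and that the exponent in this last estimate is sharp.

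Our first result is that the exponents in \eqref{old} are not always the true ones.
If $\min(k,d)=2$, then under the same assumptions
\begin{equation}\label{new}
\|\nu_h-\nu\|_{\TV}\le C|h|^{1/D},\qquad
\|\nu-\nu'\|_{\TV}\le C\|\nu-\nu'\|_{\FM}^{1/(D+1)}
\end{equation}
(Theorem \ref{t5.1} and Corollary \ref{c5.2}). For no $k,d\ge2$ can the exponents exceed those in
\eqref{new} (Example \ref{ex}). This settles the order of smoothness for pairs of polynomials of any
degree and for any number of quadratic polynomials.

Our second result holds for all $k$ and $d$ and identifies what replaces $|h|/\sigma_f$. Put
\begin{equation}\label{norm}
|h|_\nu=\max\bigl\{\|\partial_hP\|_{L^2(\nu)}\colon P \text{ is a polynomial},\
\deg P\le d^{k-1},\ \|P\|_{L^2(\nu)}\le1\bigr\}.
\end{equation}
This norm is determined by finitely many moments of $\nu$, and for $k=1$ it equals $|h|/\sigma_f$.
We prove (Corollary \ref{c5.1}) that
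$$
c(k,d)\,|h|_\nu^{1/(D+1)}\le\sup_{t>0}\frac{\|\nu_{th}-\nu\|_{\TV}}{t^{1/(D+1)}}
\le C(k,d)\,|h|_\nu^{1/(D+1)} .
$$
Theorem \ref{t5.2} determines the best constant in the estimate for $\nu(A)$ in the same sense.

For $k,d\ge3$ we do not decide between the orders $1/D$ and $1/(D+1)$, but we reduce the choice to an
algebraic question. Call a polynomial mapping $g\colon\R^k\to\R^k$ of degree at most $d$
\emph{exceptional} if its Jacobian is a nonzero multiple of $l^D$ for a non-constant affine function
$l$, and the restriction of $g$ to $\{l=0\}$ has rank $k-1$ at some point. On $\R^n$ the order $1/D$
holds for every $f$ with absolutely continuous law that is not a linear map followed by an
exceptional one. For exceptional mappings the order $1/(D+1)$ is sharp (Theorem \ref{t6.1}).
We know no exceptional mapping with $k\ge2$.

Section~1 contains notation and known facts. In Section~2 we compare the norm \eqref{norm} with the
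Jacobians of $f$. The exponent $1/(D+1)$ can be attained only when the Jacobian is close to a power
$l^D$. In Section~3 we show that, for $\min(k,d)=2$, such a mapping nearly collapses the hyperplane
$\{l=0\}$. There we use two ideas from work on the Jacobian problem: the midpoint proof of Wang's
theorem on quadratic mappings \cite{Wang,BCW}, and weighted leading forms \cite{Abh}.
Section~4 turns the collapse into a better integration by parts estimate. In Section~5 we remove the
dependence on the dimension, and Section~6 deals with optimality. The general scheme, integration by
parts followed by localization, is that of \cite{Kos}. The use of Perron's theorem and of moment
constraints in the localization, the restriction to $k$-dimensional sections, and the argument giving
the exponent $1/(D+1)$ are taken from \cite{KZ}.

\section{Preliminaries}

Let $k\ge1$, $d\ge2$ and $L=d^{k-1}$. Lebesgue measure is denoted by $\lambda$, and
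$\nu_h(A)=\nu(A-h)$. The norm $\|\nu-\nu'\|_{\TV}$ is the supremum of $\int\psi\,d(\nu-\nu')$ over
$\psi\in C_b^\infty(\R^k)$ with $|\psi|\le1$. Adding the condition $|\nabla\psi|\le1$ gives
$\|\nu-\nu'\|_{\FM}$. For $0<\alpha<1$, a measure $\nu$ has a density in the Nikol'skii--Besov class
$B^\alpha_{1,\infty}$ exactly when $\|\nu_h-\nu\|_{\TV}=O(|h|^\alpha)$.

Let $\mathcal F_t$ be the set of $\varphi\in C_b^\infty(\R^k)$ with $|\varphi|\le t$ and
$|\partial_k\varphi|\le1$. Taking $\varphi(y)=\frac12\int_0^t\psi(y+se_k)\,ds$, we see that
\begin{equation}\label{test}
\|\nu_{te_k}-\nu\|_{\TV}\le2\sup_{\varphi\in\mathcal F_t}\int\partial_k\varphi\,d\nu .
\end{equation}

For a Radon log-concave probability measure $\mu$ on a locally convex space, $\mathcal P^d(\mu)$ is the
closure in $L^2(\mu)$ of the polynomials of degree at most $d$ in finitely many continuous linear
functionals. Let $\mathcal M_{k,d}$ be the class of measures $\nu=\mu\circ f^{-1}$, with
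$f_1,\ldots,f_k\in\mathcal P^d(\mu)$, such that $\|P\|_{L^2(\nu)}>0$ for every nonzero polynomial $P$
of degree at most $L$. This condition is equivalent to the absolute continuity of $\nu$ (see
\cite{KZ}; the nontrivial implication also follows from Theorem \ref{t5.1}).
For $\nu\in\mathcal M_{k,d}$, formula \eqref{norm} defines a norm that depends continuously on the
moments of order at most $2L$. If $\Sigma$ is the covariance matrix of $\nu$, affine $P$ give
$|h|_\nu\ge|\Sigma^{-1/2}h|$. Hence
$$
\kappa_\nu:=\max_{h\ne0}|h|_\nu/|\Sigma^{-1/2}h|\ge1 .
$$

For a polynomial, or a vector field or differential form with polynomial components, $\|\cdot\|$ is the
largest modulus of a coefficient. For a polynomial mapping $f\colon\R^n\to\R^k$ put
$$
\Omega_f=\dd f_1\wedge\dots\wedge\dd f_{k-1},\qquad \Theta_f=\Omega_f\wedge\dd f_k ,
$$
with $\Omega_f=1$ if $k=1$. Vectors $\theta_1,\ldots,\theta_k\in\R^n$ define a vector field $\xi$ and a
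polynomial $J$, both of degree at most $D$, by
$$
\xi g=(\Omega_f\wedge\dd g)(\theta_1,\ldots,\theta_k),\qquad J=\xi f_k .
$$
We call $(\xi,J)$ a \emph{Jacobian pair} of $f$. Since $\xi f_j=0$ for $j<k$,
\begin{equation}\label{chain}
\xi(\varphi\circ f)=J\,\partial_k\varphi(f).
\end{equation}

The letters $C,c$ denote positive constants depending on $k$ and $d$. In Theorem \ref{t1.2},
estimates \eqref{sub} and \eqref{equiv}, Lemma \ref{l2.1} and Section~4 they may also depend on $n$.
We use the following known results.

\begin{theorem}[see \cite{Bob,CW,NSV}]\label{t1.1}
If $\mu$ is log-concave and $g\in\mathcal P^m(\mu)$ is nonzero, then
$\|g\|_{L^q(\mu)}\le C(m,q)\|g\|_{L^2(\mu)}$ for $q<\infty$, and
$\mu(|g|\le s\|g\|_{L^2(\mu)})\le C(m)s^{1/m}$ for $s>0$.
\end{theorem}

\begin{theorem}[see {\cite[Lemma 3.3]{Kos}}]\label{t1.2}
If a log-concave measure on $\R^n$ is isotropic (has zero mean and identity covariance), then its
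density is at most $Ce^{-c|x|}$.
\end{theorem}

By Theorem \ref{t1.1}, a nonzero polynomial $g$ of degree at most $m$ on $\R^n$ satisfies
\begin{equation}\label{sub}
\lambda\bigl(|x|\le R,\ |g|\le s\|g\|\bigr)\le C(m,R)s^{1/m}.
\end{equation}
Together with Theorem \ref{t1.2} and Chebyshev's inequality, this gives for isotropic log-concave $\mu$
\begin{equation}\label{equiv}
c(m)\|g\|\le\|g\|_{L^2(\mu)}\le C(m)\|g\| .
\end{equation}

\begin{theorem}[Perron, see \cite{Pl}]\label{t1.3}
If $g_1,\ldots,g_k$ are polynomials of degree at most $d$ in $k-1$ variables, then
$P(g_1,\ldots,g_k)=0$ for some nonzero polynomial $P$ of degree at most $L$.
\end{theorem}

The same holds in any number of variables if $\Theta_g=0$. Indeed, near a point of maximal rank, $g$
has the same image as its restriction to an affine subspace of dimension less than $k$.

\begin{theorem}[see \cite{FG}]\label{t1.4}
Let $\Psi,u_1,\ldots,u_p$ be continuous functions on a compact convex set $K\subset\R^n$. Consider the
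log-concave probability measures $\mu$ on $K$ with $\int u_i\,d\mu\ge0$ for all $i$. If there are any,
the maximum of $\int\Psi\,d\mu$ over them is attained at a measure whose support has dimension at most $p$.
\end{theorem}

\section{A norm generated by the distribution}

Here we prove the two facts that make \eqref{norm} the right scale.

\begin{lemma}\label{l2.1}
Let $\mu$ be an isotropic log-concave measure on $\R^n$, let $f$ be a polynomial mapping of degree at
most $d$, and suppose that $\nu=\mu\circ f^{-1}\in\mathcal M_{k,d}$. Then $\Theta_f\ne0$ and
$\|\Omega_f\|\le C|e_k|_\nu\|\Theta_f\|$.
\end{lemma}

\begin{proof}
We have $\Theta_f\neq0$ by the remark after Theorem \ref{t1.3}. Put $\ell=\|\Theta_f\|/\|\Omega_f\|$.
After renumbering the variables, $M=\Omega_f(e_1,\ldots,e_{k-1})$ satisfies $\|M\|=\|\Omega_f\|$.
Write $x=(u,v)$ with $u\in\R^{k-1}$. The unit ball contains a ball $B$ of radius $c$, with some center
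$(u_0,v_0)$, on which $|M|\ge c\|\Omega_f\|$.

For $k\le i\le n$ let $\xi$ correspond to the vectors $e_1,\ldots,e_{k-1},e_i$. The field $\xi/M$ is
bounded by $C$ on $B$. Its flow changes $x_i$ with unit speed, preserves the other coordinates of $v$
and the functions $f_1,\ldots,f_{k-1}$, and changes $f_k$ with speed at most $C\ell$.
Let $B'$ be a concentric ball of sufficiently small radius $c'(n,k,d)$. Following these flows in turn,
we move any $x\in B'$ inside $B$ to a point $(u^*,v_0)$ such that
$$
f(u^*,v_0)=f(x)+se_k,\qquad |s|\le C\ell .
$$
By Theorem \ref{t1.3} there is $P\ne0$ of degree at most $L$ with $P(f(u,v_0))\equiv0$.
Taylor's formula gives
$$
|P(f(x))|\le\sum_{j=1}^L(C\ell)^j\,|\partial_k^jP(f(x))|,\qquad x\in B'.
$$
On polynomials of degree at most $dL$, the supremum over $B'$ is equivalent to the norm of $L^2(\mu)$,
by \eqref{equiv}. Also $\|\partial_k^jP\|_{L^2(\nu)}\le|e_k|_\nu^j\|P\|_{L^2(\nu)}$. Dividing by
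$\|P\|_{L^2(\nu)}>0$, we get $1\le C\sum_{j=1}^L(C\ell|e_k|_\nu)^j$. Hence $\ell|e_k|_\nu\ge c$.
\end{proof}

\begin{lemma}\label{l2.2}
Let $\nu\in\mathcal M_{k,d}$, $h\ne0$ and $0<\delta<1$. There is a closed set $A$ such that
$\nu(A)\ge1-\delta$ and $\lambda(s\colon y+sh\in A)\le C(\delta)/|h|_\nu$ for every $y\in\R^k$.
\end{lemma}

\begin{proof}
Take $P$ attaining the maximum in \eqref{norm} and let
$$
A=\{P^2\le2/\delta,\ |\partial_hP|\ge c(\delta)|h|_\nu\}.
$$
For small $c(\delta)$, Chebyshev's inequality and Theorem \ref{t1.1} give $\nu(A)\ge1-\delta$.
Let $p(s)=P(y+sh)$. If $y+sh\in A$, then $p$ is not constant and
$|p'(s)|\ge c'(\delta)|h|_\nu|p(s)|$. So $s$ lies within $L/(c'(\delta)|h|_\nu)$ of one of the at most
$L$ complex roots of $p$.
\end{proof}

\section{Mappings whose Jacobian is close to a pure power}

In this section $n=k\ge2$, points are written as $x=(z,w)\in\R\times\R^{k-1}$, and $f$ has degree at
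most $d$. The pair $(\xi,J)$ corresponds to the standard basis, so $J=\det f'$. We assume that
\begin{equation}\label{normal}
J=z^D+\sum_{j=2}^Da_j(w)z^{D-j},\qquad\text{and put}\quad r=\max_j\|a_j\|^{1/j}.
\end{equation}
Note that $\deg a_j\le j$. The component $\xi_z$ is, up to sign, the Jacobian of $f_1,\ldots,f_{k-1}$
with respect to $w$. We show that it is $O(r)$ on the hyperplane $z=0$.

\begin{lemma}\label{l3.1}
If $d=2$, then $\|\xi_z(0,\cdot)\|\le Cr\|\xi\|$.
\end{lemma}

\begin{proof}
Here $D=k$. Multiplying $f_1$ and dividing $f_k$ by the same number, we may assume that $\|\xi\|=1$.
Put $m=\|\xi_z(0,\cdot)\|\le1$. If the lemma is false, there is a sequence of mappings with $m>0$ and
$r/m\to0$. All limits below are along this sequence. Choose $s>0$ with $r/s\to0$ and $s/m\to0$.
Choose $w_0$ in the unit ball so that $M_0=\xi_z(0,w_0)$ satisfies $|M_0|\ge cm$.

On the complex domain $|z|<3s$, $|w-w_0|<\sqrt{s/m}$ we have, uniformly,
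$$
\xi_z=M_0(1+o(1)),\qquad J=z^k+o(s^k),\qquad |\xi_w/\xi_z|\le C/m .
$$
Since $s/m=o(\sqrt{s/m})$, the problem $w'(z)=\xi_w/\xi_z$, $w(0)=w_0$, has a holomorphic solution on
the disc $|z|<3s$ whose graph lies in this domain. The functions $f_1,\ldots,f_{k-1}$ are constant on
the graph, and $g(z)=f_k(z,w(z))$ satisfies $g'=J/\xi_z$. Hence
$$
(k+1)M_0s^{-k-1}\bigl(g(s\zeta)-g(0)\bigr)\to\zeta^{k+1}\quad\text{uniformly for }|\zeta|<3 .
$$
By Hurwitz's theorem the left side equals $1$ at some points $\zeta_1\to1$ and
$\zeta_2\to e^{2\pi i/(k+1)}$. So the distinct points $p_j=(s\zeta_j,w(s\zeta_j))$ have the same image
under $f$. Let $p$ be their midpoint. Since $f$ is quadratic,
$f'(p)(p_1-p_2)=f(p_1)-f(p_2)=0$, and so $J(p)=0$. But
$$
s^{-k}J(p)\to2^{-k}\bigl(1+e^{2\pi i/(k+1)}\bigr)^k,
$$
which is nonzero because $k\ge2$. This is a contradiction.
\end{proof}

Now let $k=2$ and write $\{u,v\}=u_zv_w-u_wv_z$. Call polynomials $u=\sum u_{ij}z^iw^j$ and
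$v=\sum v_{ij}z^iw^j$ of degree at most $d$ a \emph{normalized pair} if
$$
u_{d0}=v_{d-1,1}=1,\qquad u_{d-1,1}=v_{d0}=u_{00}=v_{00}=0 .
$$

\begin{lemma}\label{l3.2}
If $(u,v)$ is a normalized pair and $\{u,v\}=d\,z^{2d-2}$, then $u=z^d$ and $v=z^{d-1}w+v(z,0)$.
\end{lemma}

\begin{proof}
If $u=u(z)$ and $v=b(z)w+v(z,0)$, then $u'b=d\,z^{2d-2}$ and the claim follows. Otherwise let $s$ be the
least of the numbers
$$
\frac{d-i}{j}\quad(u_{ij}\ne0,\ j\ge1),\qquad \frac{d-1-i}{j-1}\quad(v_{ij}\ne0,\ j\ge2).
$$
Then $s\ge1$. Give $z$ the weight $1$ and $w$ the weight $s$. The parts of highest weight of $u$ and $v$
are $z^dp(w/z^s)$ and $z^{d-1+s}q(w/z^s)$ with polynomials $p$ and $q$. Their degrees $a$ and $b$
satisfy $as\le d$, $b\ge1$ and, by the choice of $s$, $a+b\ge2$. The part of weight $2d-2$ of the
equation reads
$$
d\,pq'-(d-1+s)\,p'q=d .
$$
The coefficient of degree $a+b-1$ on the left must vanish, so $db=(d-1+s)a$. Thus $a\ge1$, and the
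integer $b-a=a(s-1)/d$ lies in $[0,1)$. Hence $s=1$, $b=a$ and $pq'-p'q=1$.
Subtract a multiple of $p$ from $q$ to obtain a polynomial of degree $b'<a$. The Wronskian does not
change and has degree $a+b'-1$, so $a=1$. This contradicts $p'(0)=u_{d-1,1}=0$.
\end{proof}

\begin{lemma}\label{l3.3}
If $k=2$, then $\|\xi_z(0,\cdot)\|\le C\bigl(\|\dd f_1\|\,\|\dd f_2\|\bigr)^{2d-1}r\|\xi\|$.
\end{lemma}

\begin{proof}
Here $\xi=(-\partial_wf_1,\partial_zf_1)$. Let $c_i$ and $b_i$ be the coefficients of $z^d$ and
$z^{d-1}w$ in $f_i$. By \eqref{normal}, $d\,(c_1b_2-c_2b_1)=1$. After their constant terms are removed,
$$
u=d\,(b_2f_1-b_1f_2),\qquad v=d\,(c_1f_2-c_2f_1)
$$
form a normalized pair with $\{u,v\}=d\cdot J$, and $f_1=c_1u+b_1v+{\rm const}$.
Put $S=\max(\|u\|,\|v\|)$. Then $1\le S\le C\|\dd f_1\|\|\dd f_2\|$ and $|c_1|+|b_1|\le C\|\xi\|$.
So it suffices to show that
\begin{equation}\label{goal}
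|u_{0j}|+|v_{0j}|\le CS^{2d-1}r,\qquad j\ge1 .
\end{equation}
For $r=0$ this is Lemma \ref{l3.2}. Let $r>0$.

For $0<\tau\le1$ put $\alpha=S^2\tau$ and $\beta=S\tau^{2-d}\ge1$, and consider the normalized pair
$$
u^\tau=\alpha^{-d}u(\alpha z,\beta w),\qquad v^\tau=\alpha^{1-d}\beta^{-1}v(\alpha z,\beta w).
$$
It satisfies $\{u^\tau,v^\tau\}=d\,\alpha^{-D}J(\alpha z,\beta w)$. Since $\deg a_j\le j$ and
$\beta/\alpha\le\tau^{1-d}$,
\begin{equation}\label{err}
\|\{u^\tau,v^\tau\}-d\,z^D\|\le d\,r\tau^{1-d}\qquad\text{whenever } r\tau^{1-d}\le1 .
\end{equation}
For $1\le i\le d-1$ the coefficient of $z^i$ in $v^\tau$ has modulus at most
$S^{2(i+1-d)}\tau^{i-1}\le1$. Put
$$
\Phi(\tau)=\max\bigl(\|u^\tau-z^d\|,\ \|v^\tau-z^{d-1}w-v^\tau(z,0)\|\bigr).
$$
The coefficients entering $\Phi(1)$ are bounded by $S^{1+2(i-d)+j}$ with $i\le d-1$, and by
$S^{2(i+1-d)+j}$ with $i\le d-2$. As $i+j\le d$, we get $\Phi(1)\le1$.

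There is $\delta\in(0,1)$, depending only on $d$, such that $\Phi(\tau)\ne1$ whenever
$r\tau^{1-d}\le\delta$. Otherwise we would have a sequence of normalized pairs with coefficients
bounded by $1$, with $\Phi=1$, and with the left side of \eqref{err} tending to zero. A limit point of
this sequence would contradict Lemma \ref{l3.2}.

If $r>\delta$, then \eqref{goal} is trivial. Otherwise define $\tau_0$ by $\tau_0^{d-1}=r/\delta$.
By continuity $\Phi<1$ on $[\tau_0,1]$. At $\tau=\tau_0$ this gives, for $j\ge1$,
$$
|u_{0j}|\le\alpha^d/\beta=S^{2d-1}\tau_0^{2d-2},\qquad
|v_{0j}|\le\alpha^{d-1}=S^{2d-2}\tau_0^{d-1},
$$
and \eqref{goal} follows.
\end{proof}

\section{Estimates in a fixed dimension}

Let $f\colon\R^n\to\R^k$ have degree at most $d$ and let $K$ be a convex subset of the ball
$\{|x|\le R\}$. In the next two lemmas constants may depend on $R$. Put
$$
I_t(K,f)=\sup_{\varphi\in\mathcal F_t}\int_K\partial_k\varphi(f)\,dx .
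$$

\begin{lemma}\label{l4.1}
Let $(\xi,J)$ be a Jacobian pair of $f$. Let $G$ be the part of $K$ defined by at most $D$ polynomial
inequalities of degree at most $4D^2$, and suppose that $\inf_G|J|>0$. Then
$$
I_t(K,f)\le\lambda(K\setminus G)+Ct\sum_{i=1}^n\int_{\R^{n-1}}
\sup_{x_i}\bigl(\mathrm I_G|\xi_i/J|\bigr)\prod_{j\ne i}dx_j .
$$
In particular, if $\lambda(x\in K\colon|J|\le\eta)\le C\eta^{1/q}$ for all $\eta>0$, then
$I_t(K,f)\le C(t\|\xi\|)^{1/(q+1)}$.
\end{lemma}

\begin{proof}
By \eqref{chain}, $\partial_k\varphi(f)=\sum_i(\xi_i/J)\,\partial_i(\varphi\circ f)$ on $G$.
A line parallel to $e_i$ meets $G$ in at most $C$ intervals on each of which the rational function
$\xi_i/J$ is monotone. Integration by parts bounds the integral of the $i$-th term over such an interval
by $4t\sup|\xi_i/J|$. This proves the first claim. For the second take $G=K\cap\{|J|>\eta\}$ with
$\eta=(t\|\xi\|)^{q/(q+1)}$.
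\end{proof}

\begin{lemma}\label{l4.2}
Let $D\ge2$ and $x=(z,w)\in\R\times\R^{n-1}$. Suppose that a Jacobian pair $(\xi,J)$ of $f$ satisfies
\eqref{normal}, and that $\|\xi\|\le\Lambda$ and $\|\xi_z(0,\cdot)\|\le\Lambda r$. Then
$I_t(K,f)\le C(\Lambda t)^{1/D}$.
\end{lemma}

\begin{proof}
Put $\varepsilon=(\Lambda t)^{1/D}$ and $r(w)=\max_j|a_j(w)|^{1/j}$, so that $r(w)\le Cr$ for
$|w|\le R$. We apply Lemma \ref{l4.1} to
$$
G=K\cap\bigl\{|J|>\varepsilon^D,\ |J|>\varepsilon^{D-1}\sqrt{r\,r(w)}\bigr\}.
$$
If $r=0$, all terms below that contain $r$ are to be omitted. If $r>0$, estimate \eqref{sub} for a
polynomial $a_j$ with $\|a_j\|=r^j$ gives
\begin{equation}\label{int}
\int_{|w|\le R}\bigl(r/r(w)\bigr)^{1/2}dw\le C .
\end{equation}

We first estimate $\lambda(K\setminus G)$. Fix $w$ and let $Z$ be the set of complex roots of
$J(\cdot,w)$. The inequality $|J|\le\varepsilon^D$ forces ${\rm dist}(z,Z)\le\varepsilon$.
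The roots have zero sum, and one of them has modulus at least $c\,r(w)$. So the diameter of $Z$ is at
least $c\,r(w)$, and
$$
|J(z,w)|\ge c\,r(w)\,{\rm dist}(z,Z)^{D-1}.
$$
If the second inequality defining $G$ fails, then
${\rm dist}(z,Z)\le C\varepsilon(r/r(w))^{1/(2D-2)}\le C\varepsilon(r/r(w))^{1/2}$.
By \eqref{int}, $\lambda(K\setminus G)\le C\varepsilon$.

Now let $(z,w)\in G$. If $|z|\ge2r(w)$, then $|J|\ge\frac12\max(|z|,\varepsilon)^D$. If $|z|<2r(w)$,
then $|z|\le Cr$ and $|J|\ge\varepsilon^{D-1}\sqrt{r|z|/2}$. Thus on $G$
$$
|J|^{-1}\le2\max(|z|,\varepsilon)^{-D}+C\varepsilon^{1-D}(r|z|)^{-1/2}\,\mathrm I_{\{|z|\le Cr\}} .
$$
The right side does not depend on $w$, and its integral in $z$ is at most $C\varepsilon^{1-D}$.
So each $w$-component of $\xi$ contributes at most $Ct\Lambda\varepsilon^{1-D}=C\varepsilon$ in
Lemma \ref{l4.1}. Finally, $|\xi_z|\le C\Lambda(r+|z|)$. The same two cases and the definition of $G$
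give
$$
|\xi_z/J|\le C\Lambda\varepsilon^{1-D}\bigl(1+(r/r(w))^{1/2}\bigr)\quad\text{on }G .
$$
By \eqref{int}, the $z$-component also contributes at most $C\varepsilon$.
\end{proof}

\begin{theorem}\label{t4.1}
Let $K$ be a convex subset of the unit ball, let $\Theta_f\ne0$, and put
$\gamma=\|\Omega_f\|/\|\Theta_f\|$ and $S=\gamma\|\dd f_k\|$. Then
\begin{equation}\label{three}
I_t(K,f)\le C\begin{cases}
(\gamma t)^{1/(D+1)}&\text{for all }k,d,\\
(\gamma t)^{1/D}&\text{if }d=2,\ k\ge2,\\
(S^{2d-1}\gamma t)^{1/D}&\text{if }k=2 .
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Multiples of suitable coordinate vectors give a Jacobian pair with $\|J\|=1$ and $\|\xi\|\le\gamma$.
The first estimate follows from \eqref{sub} and Lemma \ref{l4.1} with $q=D$.

Let $\min(k,d)=2$, and note that $S\ge c$. Multiplying $f_1$ by a nonzero number changes none of $I_t$,
$\gamma$, $S$, so we assume that $\|\Theta_f\|=1$. Let $\Theta^0$ be the part of $\Theta_f$ whose
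components are homogeneous of degree $D$.

Suppose first that $\|\Theta^0\|\le\varepsilon_0$, where $\varepsilon_0=\varepsilon_0(n,k,d)$ is small.
If $J_0\ne0$ has degree $j<D$, then $\partial_\theta^jJ_0$ is a nonzero constant for some unit vector
$\theta$. Hence $|\partial_\theta^jJ|$ is bounded below on the unit ball for all $J$ of degree at most
$D$ near $J_0$. The one-dimensional sublevel estimate (see \cite{CCW}), applied on lines parallel to
$\theta$, gives $\lambda(|x|\le1,\,|J|\le\eta)=O(\eta^{1/(D-1)})$ uniformly for such $J$.
The set of $J_0$ with $\|J_0\|=1$ and $\deg J_0<D$ is compact. So, for small $\varepsilon_0$, this
bound holds for our $J$ with a constant $C$, and Lemma \ref{l4.1} gives $I_t\le C(\gamma t)^{1/D}$.

Suppose now that $\|\Theta^0\|>\varepsilon_0$. The form $\Theta^0$ is closed, so Cartan's formula gives
$(D+k)\Theta^0=\dd(\iota_x\Theta^0)$, where $\iota_x$ is contraction with the radial field.
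Therefore the maximum of $|\Theta^0(\theta_1)(\theta_1,\ldots,\theta_k)|$ over orthonormal systems is a
norm on the space of such closed forms. After a rotation we may assume that
$|\Theta^0(e_1)(e_1,\ldots,e_k)|\ge c$.

Fix $(x_{k+1},\ldots,x_n)$ in the unit ball and regard $f$ as a mapping of $z=x_1$ and
$w=(x_2,\ldots,x_k)$. Its Jacobian has norm at most $C$, and the coefficient of $z^D$ in it has modulus
at least $c$. Divide $f_1$ by this coefficient, and add to $z$ an affine function of $w$ of norm at most
$C$ so as to remove the term with $z^{D-1}$. We obtain a mapping satisfying \eqref{normal}, with
$\|\xi\|\le C\gamma$ and, for $k=2$, with $\|\dd f_1\|\|\dd f_2\|\le CS$. The section of $K$ becomes a
convex set in a ball of radius $C$. By Lemmas \ref{l3.1} and \ref{l3.3}, Lemma \ref{l4.2} applies with
$\Lambda=C\gamma$ if $d=2$, and with $\Lambda=CS^{2d-1}\gamma$ if $k=2$.
It remains to integrate over $x_{k+1},\ldots,x_n$.
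\end{proof}

\begin{corollary}\label{c4.1}
Under the assumptions of Lemma \ref{l2.1}, for $\varphi\in\mathcal F_t$ the integral
$\int\partial_k\varphi\,d\nu$ is bounded by the right side of \eqref{three} with
$\gamma=|e_k|_\nu$ and $S=|e_k|_\nu\,\sigma_{f_k}$.
\end{corollary}

\begin{proof}
The density of $\mu$ satisfies $\rho\le C_1e^{-c|x|}$. So the convex set $K_s=\{\rho>s\}$ lies in the
ball of radius $R_s=1+c^{-1}\ln(C_1/s)$, and
\begin{equation}\label{layer}
\int\partial_k\varphi(f)\,d\mu\le\int_0^{C_1}R_s^n\,I_t\bigl(R_s^{-1}K_s,f(R_s\,\cdot)\bigr)\,ds .
\end{equation}
Replacing $f$ by $f(R\,\cdot)$ multiplies the quantities $\gamma$ and $S$ of Theorem \ref{t4.1} by at
most a fixed power of $R$. Every power of $R_s$ is integrable in $s$. We conclude by Theorem \ref{t4.1},
Lemma \ref{l2.1} and the inequality $\|\dd f_k\|\le C\sigma_{f_k}$, which follows from \eqref{equiv}.
\end{proof}

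\section{Dimension-free estimates for polynomial images}

From now on $C$ and $c$ depend only on $k$ and $d$, unless we say otherwise.

\begin{lemma}\label{l5.1}
Let $\nu\in\mathcal M_{k,d}$ and let $\Psi$ be a bounded continuous function on $\R^k$. There are
$\nu_i\in\mathcal M_{k,d}$, each the image of an isotropic log-concave measure of dimension at most
$p(k,d)$ under a polynomial mapping of degree at most $d$, such that their moments of order at most $2L$
converge to those of $\nu$ and $\int\Psi\,d\nu\le\liminf\int\Psi\,d\nu_i$.
\end{lemma}

\begin{proof}
Approximate the $f_j$ in $L^2(\mu)$ by polynomials in finitely many functionals. By Theorem \ref{t1.1}
the approximation holds in every $L^q(\mu)$. Restrict the resulting finite-dimensional measures to large
balls and normalize them. This gives images of compactly supported log-concave measures that converge to
$\nu$ weakly and together with their moments of order at most $2L$. To each of them apply
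Theorem \ref{t1.4} to the function $\Psi\circ f$, keeping these moments fixed by
$p=2\binom{2L+k}{k}$ inequalities. The maximizing measure becomes isotropic after an affine
parametrization of the affine span of its support. Convergence of the moments ensures that
$\nu_i\in\mathcal M_{k,d}$ for large $i$.
\end{proof}

\begin{theorem}\label{t5.1}
Let $\nu\in\mathcal M_{k,d}$ and $h\in\R^k$. Then
$$
\|\nu_h-\nu\|_{\TV}\le C\begin{cases}
|h|_\nu^{1/(D+1)}&\text{for all }k,d,\\
|h|_\nu^{1/k}&\text{if }d=2,\ k\ge2,\\
\kappa_\nu^{3/2}\,|h|_\nu^{1/(2d-2)}&\text{if }k=2 .
\end{cases}
$$
Conversely, for all $k$ and $d$,
$$
\sup_{0\le s\le1}\|\nu_{sh}-\nu\|_{\TV}\ge c\min(1,|h|_\nu).
$$
\end{theorem}

\begin{proof}
The statement is invariant under linear changes of coordinates in $\R^k$. So we may assume that $h=e_k$
and that $y_k$ has the least variance among the linear functions equal to $1$ at $h$. Then
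$\sigma_{f_k}=|\Sigma^{-1/2}h|^{-1}$, and $|e_k|_\nu\sigma_{f_k}\le\kappa_\nu$.
For $\varphi\in\mathcal F_1$ apply Lemma \ref{l5.1} to $\Psi=\partial_k\varphi$, apply
Corollary \ref{c4.1} to the measures $\nu_i$, and pass to the limit. The upper bounds follow from
\eqref{test}, since $(2d-1)/(2d-2)\le3/2$.

For the converse take the set $A$ from Lemma \ref{l2.2} with $\delta=1/4$. By Fubini's theorem,
$\int_0^1\nu_{sh}(A)\,ds\le C_2/|h|_\nu$. If $|h|_\nu\ge4C_2$, then $\nu(A)-\nu_{sh}(A)\ge1/2$ for some
$s\in[0,1]$. In general we apply this to $Nh$ with $N=\lceil4C_2/|h|_\nu\rceil$ and use
$\|\nu_{sNh}-\nu\|_{\TV}\le N\|\nu_{sh}-\nu\|_{\TV}$.
\end{proof}

\begin{corollary}\label{c5.1}
Let $\nu\in\mathcal M_{k,d}$ and $0<\alpha\le1/(D+1)$. If $d=2$ and $k\ge2$, any $0<\alpha\le1/k$ is
allowed. Then
$$
c|h|_\nu^\alpha\le\sup_{t>0}t^{-\alpha}\|\nu_{th}-\nu\|_{\TV}\le C|h|_\nu^\alpha .
$$
\end{corollary}

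\begin{proof}
For the upper bound combine Theorem \ref{t5.1} with $\|\nu_{th}-\nu\|_{\TV}\le2$. For the lower bound
apply its last assertion to $h/|h|_\nu$.
\end{proof}

\begin{corollary}\label{c5.2}
Let $\min(k,d)=2$. Suppose that $\nu,\nu'\in\mathcal M_{k,d}$ satisfy $|h|_\nu,|h|_{\nu'}\le a|h|$ for
all $h$, and that their coordinates have variances at most $b$. Then \eqref{new} holds with
$C=C(k,d,a,b)$.
\end{corollary}

\begin{proof}
We have $\kappa_\nu,\kappa_{\nu'}\le a\sqrt{kb}$, so the first estimate follows from
Theorem \ref{t5.1}. Convolving both measures with the centered Gaussian measure of covariance
$\varepsilon^2I$, $\varepsilon\le1$, as in \cite{BKZ}, we get
$$
\|\nu-\nu'\|_{\TV}\le C\varepsilon^{1/D}+C\varepsilon^{-1}\|\nu-\nu'\|_{\FM}.
$$
Take $\varepsilon=(\|\nu-\nu'\|_{\FM}/2)^{D/(D+1)}$.
\end{proof}

The assumptions of \cite{KZ} imply those of this corollary. Indeed, by Theorem \ref{t1.1} the entries of
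the covariance matrix of the normalized monomials are bounded. A lower bound for its determinant
therefore bounds the non-constant coefficients of $P$, in the normalized variables, by a multiple of
$\|P\|_{L^2(\nu)}$.

\begin{theorem}\label{t5.2}
Let $\nu\in\mathcal M_{k,d}$, let $\nu^j\in\mathcal M_{j,d}$ be its projection to the first $j$
coordinates, and put $V=\prod_{j=1}^k|e_j|_{\nu^j}^{-1}$. Then
$\nu(A)\le C(\lambda(A)/V)^{1/(D+1)}$ for every Borel set $A$. Conversely, there is a set $A$ with
$\nu(A)\ge1/2$ and $\lambda(A)\le CV$.
\end{theorem}

\begin{proof}
For the first claim it suffices to prove that $\int\psi\,d\nu\le C(\|\psi\|_{L^1}/V)^{1/(D+1)}$ for
$\psi\in C_0^\infty(\R^k)$ with $0\le\psi\le1$. By Lemma \ref{l5.1} we may assume that $\mu$ is
isotropic and of dimension at most $p(k,d)$. Multiplying the inequalities of Lemma \ref{l2.1} for the
mappings $(f_1,\ldots,f_j)$, we find a $k\times k$ minor $J$ of $f'$ with $\|J\|\ge cV$.
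Now we argue as in \cite{CRW,KZ}. The area formula and B\'ezout's theorem in the $k$ variables of this
minor, together with Theorem \ref{t1.2}, give $\int\psi(f)|J|\,d\mu\le C\|\psi\|_{L^1}$.
Splitting the integral according to whether $|J|\le\eta\|J\|$, and using Theorem \ref{t1.1} and
\eqref{equiv}, we get
$$
\int\psi\,d\nu\le C\eta^{1/D}+C\|\psi\|_{L^1}/(\eta V).
$$
It remains to minimize in $\eta$.

For the converse let $A_j\subset\R^j$ be given by Lemma \ref{l2.2} for $\nu^j$, $h=e_j$ and
$\delta=1/(2k)$. By Fubini's theorem, the set of $y$ with $(y_1,\ldots,y_j)\in A_j$ for all $j$ has
volume at most $CV$, and its $\nu$-measure is at least $1/2$.
\end{proof}

\section{Optimality of the order}

Here $k,d\ge2$, and constants may depend on the measure and the mapping. Lemmas \ref{l3.1} and
\ref{l3.3} with $r=0$, applied after permuting the components, show that there are no exceptional
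mappings if $\min(k,d)=2$.

\begin{theorem}\label{t6.1}
Let $\mu$ be an absolutely continuous log-concave measure on $\R^n$, and let $f\colon\R^n\to\R^k$ be a
polynomial mapping of degree at most $d$ with $\Theta_f\ne0$. If $f$ is not of the form $g\circ T$ with
$T\colon\R^n\to\R^k$ linear and $g$ exceptional, then $\mu\circ f^{-1}$ has a density in
$B^{1/D}_{1,\infty}$.

If $g$ is exceptional, then the image under $g$ of the uniform distribution on some convex body has no
density in $B^\alpha_{1,\infty}$ for any $\alpha>1/(D+1)$.
\end{theorem}

\begin{proof}
By symmetry it suffices to consider shifts along $e_k$. We use \eqref{test} and \eqref{layer}; the latter
holds in any affine coordinates, with constants depending on $\mu$.
Let $(\xi,J)$ be a Jacobian pair with $J\ne0$. If $\deg J<D$, apply \eqref{sub} and Lemma \ref{l4.1}
with $q=D-1$. If $\deg J=D$, an affine change of variables and a normalization of the pair bring $J$ to
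the form \eqref{normal}. Lemma \ref{l4.2} then applies with some finite $\Lambda$, provided that $r>0$ or
$\xi_z(0,\cdot)=0$. Passing to $f(R\,\cdot)$, $R\ge1$, and normalizing again replaces $r$ by a number
in $[r/R,r]$. So in all these cases the constants grow at most polynomially in $R$, and \eqref{layer}
gives the order $1/D$.

There remains the case where every nonzero $J=\Theta_f(\theta_1,\ldots,\theta_k)$ is a multiple of the
$D$-th power of a non-constant affine function. A sum of two non-proportional such polynomials is
square-free, so it is not of this form. Fix a system $(\theta_i)$ with $J=c\,l^D\neq0$. Since $J$ is
linear in each $\theta_i$, changing the vectors one at a time shows that all nearby systems give
multiples of $l^D$. By multilinearity all systems do. Thus $\Theta_f=l^D\Theta_0$ with a constant
decomposable form $\Theta_0$. Each $\dd f_j$ vanishes on the kernel of $\Theta_0$, which has
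codimension $k$. Hence $f=g\circ T$ with $T$ linear, and $\det g'\circ T$ is a multiple of $l^D$.
Since $g$ is not exceptional, $\Omega_f\wedge\dd l=0$ on $\{l=0\}$. In coordinates with $z=l$ this means
that $\xi_z(0,\cdot)=0$, a case already treated.

Now let $g$ be exceptional, with $l=z$. After renumbering the components, $z$ and
$y'=(g_1,\ldots,g_{k-1})$ are local coordinates near some point of $\{z=0\}$. In these coordinates
$\partial g_k/\partial z$ is $z^D$ times a nonvanishing function. So, after changing the sign of $g_k$ if
necessary, $g_k=\phi(y')+z^{D+1}u$ with smooth $\phi$ and $u>0$. Let $\nu$ be the image of the uniform
distribution on a small half-ball in $\{z\ge0\}$ centered at this point. For small $t$ the set
$\{\phi(y')\le y_k<\phi(y')+t\}$ has $\nu$-measure at least $ct^{1/(D+1)}$ and
$\nu_{te_k}$-measure zero.
\end{proof}

\begin{example}\label{ex}{\rm
We show that, for any $k,d\ge2$, neither exponent in \eqref{new} can be increased.
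Let $\nu$ be the image of Lebesgue measure on $[0,1]^k$ under the mapping
$$
f_1=x_1^d,\qquad f_2=x_1^{d-1}x_2+x_1,\qquad f_j=x_1^{d-1}x_j-x_{j-1}\quad(3\le j\le k).
$$
Its Jacobian is $d\,x_1^D$, and its restriction to $\{x_1=0\}$ has rank $k-2$. So
$\|\nu_h-\nu\|_{\TV}\le C|h|^{1/D}$ by Theorem \ref{t6.1}.

Suppose that $x,\tilde x\in[0,1]^k$, $x_1\le\varepsilon$ and $f(\tilde x)=f(x)-se_1$ with $s>0$.
Then $\tilde x_1<x_1$, and comparing the components in turn gives
\begin{gather*}
d\,\varepsilon^{d-1}(x_1-\tilde x_1)\ge s,\qquad
\varepsilon^{d-1}(\tilde x_2-x_2)\ge x_1-\tilde x_1,\\
\varepsilon^{d-1}(\tilde x_j-x_j)\ge\tilde x_{j-1}-x_{j-1}\quad(3\le j\le k).
\end{gather*}
As $\tilde x_k-x_k\le1$, we get $s\le d\,\varepsilon^D$. So, for $s>d\,\varepsilon^D$, the shift by
$-se_1$ moves the image of $\{x_1\le\varepsilon\}$ off the support of $\nu$. Therefore
$\|\nu_{-se_1}-\nu\|_{\TV}\ge\varepsilon$, and the order $1/D$ is exact.

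Next put $t=2d\,\varepsilon^D$, and let $\nu'$ be the image of the uniform distribution on
$[0,1]^k\times[-1,1]$ under $(x,u)\mapsto f(x)+tue_1$. The event $\{x_1\le\varepsilon,\,u<-1/2\}$ is
mapped off the support of $\nu$, so $\|\nu'-\nu\|_{\TV}\ge\varepsilon/4$. On the other hand, if
$|\nabla\psi|\le1$ and $0\le s\le t$, then
$$
\int\psi\,d(\nu_{se_1}+\nu_{-se_1}-2\nu)
=\int\bigl(\psi(y+se_1)-\psi(y)\bigr)\,d(\nu-\nu_{-se_1})\le Ct^{1+1/D}.
$$
Averaging in $s$ gives $\|\nu'-\nu\|_{\FM}\le C\varepsilon^{D+1}$. The moments of $\nu'$ converge to
those of $\nu$ as $\varepsilon\to0$, so the bounds $a$ and $b$ in Corollary \ref{c5.2} hold uniformly.
Hence the exponent $1/(D+1)$ cannot be increased.}
\end{example}

Thus, for $k,d\ge2$, the best order of smoothness shared by all absolutely continuous polynomial images
of finite-dimensional log-concave measures is $1/D$ if there are no exceptional mappings, and $1/(D+1)$
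otherwise. For $k,d\ge3$ we leave open both the existence of exceptional mappings and the validity of the
dimension-free estimates \eqref{new}.

\begin{thebibliography}{99}

\bibitem{Abh} S.S. Abhyankar, Lectures on expansion techniques in algebraic geometry,
Tata Institute of Fundamental Research, Bombay, 1977.

\bibitem{BCW} H. Bass, E.H. Connell, D. Wright, The Jacobian conjecture: reduction of degree and formal
expansion of the inverse, Bull. Amer. Math. Soc. 7 (1982), 287--330.

\bibitem{Bob} S.G. Bobkov, Some generalizations of Prokhorov's results on Khinchin-type inequalities for
polynomials, Theory Probab. Appl. 45 (2001), 644--647.

\bibitem{BKZ} V.I. Bogachev, E.D. Kosov, G.I. Zelenov, Fractional smoothness of distributions of
polynomials and a fractional analog of the Hardy--Landau--Littlewood inequality,
Trans. Amer. Math. Soc. 370 (2018), 4401--4432.

\bibitem{CCW} A. Carbery, M. Christ, J. Wright, Multidimensional van der Corput and sublevel set
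estimates, J. Amer. Math. Soc. 12 (1999), 981--1015.

\bibitem{CRW} A. Carbery, F. Ricci, J. Wright, Maximal functions and singular integrals associated to
polynomial mappings of $\R^n$, Rev. Mat. Iberoamericana 19 (2003), 1--22.

\bibitem{CW} A. Carbery, J. Wright, Distributional and $L^q$ norm inequalities for polynomials over
convex bodies in $\R^n$, Math. Res. Lett. 8 (2001), 233--248.

\bibitem{FG} M. Fradelizi, O. Gu\'edon, A generalized localization theorem and geometric inequalities for
convex bodies, Adv. Math. 204 (2006), 509--529.

\bibitem{Kos} E.D. Kosov, Fractional smoothness of images of logarithmically concave measures under
polynomials, J. Math. Anal. Appl. 462 (2018), 390--406; arXiv:1605.00162.

\bibitem{Kos25} E. Kosov, Oscillatory integrals with polynomial phase and regularity of distributions,
arXiv:2511.02679.

\bibitem{KZ} E. Kosov, A. Zhukova, Nondegeneracy and regularity of polynomial pushforwards,
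arXiv:2608.01516.

\bibitem{NSV} F. Nazarov, M. Sodin, A. Volberg, The geometric Kannan--Lov\'asz--Simonovits lemma,
dimension-free estimates for the distribution of the values of polynomials, and the distribution of the
zeros of random analytic functions, St. Petersburg Math. J. 14 (2003), 351--366.

\bibitem{NNP} I. Nourdin, D. Nualart, G. Poly, Absolute continuity and convergence of densities for
random vectors on Wiener chaos, Electron. J. Probab. 18 (2013), no. 22.

\bibitem{Pl} A. P{\l}oski, Algebraic dependence of polynomials after O. Perron and some applications,
in: Computational Commutative and Non-Commutative Algebraic Geometry, IOS Press, 2005, 167--173.

\bibitem{Wang} S.S.-S. Wang, A Jacobian criterion for separability, J. Algebra 65 (1980), 453--494.

\end{thebibliography}

\end{document}
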